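\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{as}{Assumption}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\limn}{\lim_{n \to \infty}}

\begin{document}
\title{A short proof of the large deviation principle for the maximum of a
branching random walk with stretched exponential tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_n$ be the maximal position in generation $n$ of a supercritical branching random walk
whose steps have stretched exponential tails of index $r\in(0,1)$. Dyszewski, Gantert and
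H\"ofelsauer established a large deviation principle for $n^{-1/r}M_n$ conditioned on survival.
We give a short, self-contained proof, which iterates convexity bounds on the one-step recursion
for the distribution function of $M_n$. It requires no limit theorem for the population size and
no prior knowledge of the growth of $M_n$, and it covers the Schr\"oder and B\"ottcher cases
together. The centring and $Z\log Z$ hypotheses turn out to be unnecessary. We also correct the
explicit evaluation of the rate function in the Schr\"oder case.

\medskip
\noindent \textbf{Keywords:} branching random walk, large deviations, stretched exponential
tails, generating functions

\smallskip
\noindent \textbf{AMS 2020 subject classification:} 60F10, 60J80, 60G50.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a branching random walk, the individuals of a Galton-Watson process live on the real line, and
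each is displaced from its parent by an independent random step. This note concerns the largest
position $M_n$ in generation $n$, for steps whose tails are stretched exponential with index
$r\in(0,1)$. Gantert~\cite{G00} showed that $n^{-1/r}M_n$ then converges to a positive constant
on survival. The accompanying large deviation principle is the main theorem of Dyszewski, Gantert
and H\"ofelsauer~\cite[Theorem~3.1]{DGH}, and our purpose is to give a simpler proof of it. For
steps with exponential moments, see \cite{CH20,DS17,GH18,H26}.

The proof in~\cite{DGH} draws on the law of large numbers of~\cite{G00}, the Kesten-Stigum
theorem, lower deviations of Galton-Watson processes~\cite{AN72,FW07}, large deviations of
heavy-tailed sums~\cite{DDS08,GRR14} and a comparison with independent walks~\cite{GH18}. Its
hardest part is the upper bound for lower deviations. In the Schr\"oder case this is obtained by
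decomposing at the first time the population reaches $n^3$, and the B\"ottcher case has an
argument of its own. For light-tailed steps in a random environment, Hou~\cite{H26} has recently
replaced the growing threshold by a constant one, using harmonic moments of the population and an
a priori exponential bound.

We use none of these results, and we do not track the population size. The starting point is the
classical recursion for the distribution function of $M_n$, see for instance~\cite{BZ09}. Where
this function is small, the recursion is nearly linear; elsewhere we bound the function by $1$.
Iterating this one inequality gives the sharp upper bound in both cases, see \eqref{eq:key} and
\eqref{eq:sum}. The closest precedent we know is due to Derrida and Shi~\cite[Sections 2
and~3]{DS17}. They obtain lower deviations for light-tailed models in continuous time from the
integral form of the F-KPP equation, arguing that its nonlinear term matters only where the
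solution is not exponentially small. The strategies behind our lower bounds are those
of~\cite{DGH}.

Section~\ref{sec:prel} fixes the notation and the hypotheses, Section~\ref{sec:main} states the
theorem, and Section~\ref{sec:proofs} contains the proof.

\section{Preliminaries}\label{sec:prel}

Put $y_+=\max\{y,0\}$ and $y_+^r=(y_+)^r$. We use the conventions $0\cdot\infty=0$ and $0^0=1$.

\subsection{Step size distribution}

We write $X$ for a generic step and $S_k=X_1+\dots+X_k$, with $S_0=0$, for the sum of $k$
independent copies of $X$.

\begin{as}\label{as:RW}
There are $r\in(0,1)$ and $\lambda_+,\lambda_-\in(0,\infty)$ such that
\[
\lim_{y\to\infty}y^{-r}\log\P(X\ge y)=-\lambda_+,\qquad
\lim_{y\to\infty}y^{-r}\log\P(X\le -y)=-\lambda_-.
\]
\end{as}

In particular $\E|X|<\infty$, and $\E[e^{\lambda X_+^r}]<\infty$ for $\lambda<\lambda_+$.

\subsection{Branching mechanism}

The generation sizes form a Galton-Watson process $(Z_n)_{n\ge0}$ started from one individual,
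with offspring law $(p(k))_{k\ge0}$, generating function $f(s)=\sum_k p(k)s^k$ and mean
$m=f'(1-)$.

\begin{as}\label{as:BP}
The offspring mean satisfies $1<m<\infty$.
\end{as}

All we need from branching process theory is that $\E[Z_n]=m^n$ and that $q_n=\P(Z_n=0)$
increases to the extinction probability $q$, which satisfies $f(q)=q<1$. Let $\P^*$ be $\P$
conditioned on survival, and set
\[
g(s)=\frac{f(q+(1-q)s)-q}{1-q},\qquad \beta=f'(q),\qquad \rho=-\log\beta.
\]
The function $g$ is the Harris-Sevastyanov transform of $f$, see
\cite[Chapter~I, Section~12]{AN72}. It is a power series with non-negative coefficients, and
$g(0)=0$, $g(1)=1$, $g'(0)=\beta$, $g'(1-)=m$. As $m>1$, it is not the identity. Hence $\beta<1$
and
\begin{equation}\label{eq:g}
g(s)\le \beta s+(1-\beta)s^2<s\qquad\text{for }0<s<1.
\end{equation}
In the \emph{Schr\"oder case} $p(0)+p(1)>0$ we have $0<\rho<\infty$, and we put $\kappa=1$. In
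the \emph{B\"ottcher case} $p(0)+p(1)=0$ we have $q=\beta=0$ and $\rho=\infty$, and we put
$\kappa=\min\{k\colon p(k)>0\}$.

\subsection{Branching random walk}

Given the Galton-Watson tree, attach independent copies of $X$ to its edges. The position of an
individual is the sum of the variables on the path joining it to the root. Let $M_n$ be the
largest position in generation $n$, with $M_n=-\infty$ if $Z_n=0$.

For bounded measurable $\varphi$ let $T\varphi(y)=\E[\varphi(y-X)]$. The operator $T$ is linear
and order preserving, and $T^k\varphi(y)=\E[\varphi(y-S_k)]$. We work with the distribution
functions
\[
v_n(y)=\P^*(M_n\le y)\quad(n\ge0),\qquad w_n=Tv_{n-1}\quad(n\ge1).
\]
Thus $w_n$ describes the maximum at time $n$ within the subtree of one child of the root, given
that this subtree is infinite. Note that $v_0=\ind_{[0,\infty)}$ and $w_1(y)=\P(X\le y)$.

\section{Main result}\label{sec:main}

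Let $\alpha=(\lambda_+^{-1}\log m)^{1/r}$. For $x\le\alpha$ put
\begin{equation}\label{eq:J}
J(x)=\min_{t\in[0,1]}\Bigl\{t\rho+\lambda_-\bigl(\alpha(1-t)^{1/r}-x\bigr)_+^r\Bigr\},
\end{equation}
so that $J(x)=\lambda_-(\alpha-x)^r$ in the B\"ottcher case, and define
\[
I(x)=\begin{cases}
\lambda_+x^r-\log m&\text{for }x\ge\alpha,\\
\kappa J(x)&\text{for }x\le\alpha.
\end{cases}
\]

\begin{theorem}\label{thm}
Under Assumptions~\ref{as:RW} and~\ref{as:BP}, the sequence $n^{-1/r}M_n$ obeys a large deviation
principle with respect to $\P^*$, with speed $n$ and good rate function $I$. That is, for every
Borel set $B\subset\R$,
\[
-\inf_{B^\circ}I\le\liminf_{n\to\infty}\frac1n\log\P^*\Bigl(\frac{M_n}{n^{1/r}}\in B\Bigr)
\le\limsup_{n\to\infty}\frac1n\log\P^*\Bigl(\frac{M_n}{n^{1/r}}\in B\Bigr)
\le-\inf_{\overline B}I.
\]
\end{theorem}

\begin{remark}
The hypotheses of~\cite{DGH} imply ours. There, the tails equal $e^{-\lambda_\pm y^r}$ times
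slowly varying functions, $\E[X]=0$, $m>1$ and $\E[Z_1\log Z_1]<\infty$. The function $\kappa J$
is the function $H$ of~\cite{DGH} in the variational form \cite[Remark~3.2]{DGH}, which is the
form derived in the proof given there. That formula restricts $t$ to the range where
$\alpha(1-t)^{1/r}\ge x$. This does not change the minimum, since beyond that range only the
increasing term $t\rho$ is left.
\end{remark}

\begin{remark}\label{rem:explicit}
In the Schr\"oder case, with $d=(\rho/(\lambda_-\alpha^r))^{1/(1-r)}$,
\begin{equation}\label{eq:explicit}
J(x)=\begin{cases}
\min\bigl\{\lambda_-(\alpha-x)^r,\ \rho\,(1-(x/\alpha)^r)\bigr\}&\text{if }0\le x\le\alpha,\\
\lambda_-(\alpha-x)^r&\text{if }x<0,\ d\ge\alpha/(\alpha-x),\\
\rho+\lambda_-(1-d)^{1-r}|x|^r&\text{if }x<0,\ d<\alpha/(\alpha-x).
\end{cases}
\end{equation}
The closed form printed as equation (13) in the arXiv version of~\cite{DGH} is different. It is
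presented as an evaluation of the variational formula, but it does not always agree with it, so
Theorem~3.1 of~\cite{DGH} has to be read with the variational formula. For example, take $r=1/2$
and $\alpha=\lambda_-=1$. If $\rho=2$, then $J(1/4)=\sqrt3/2$, against the printed value $1/2$.
If $\rho=1/2$, then $J(-1)=(1+\sqrt3)/2$, against the printed value $\sqrt2$. We check
\eqref{eq:explicit} at the end of Section~\ref{sec:proofs}; the proof of the theorem does not use
it.
\end{remark}

The rate function has the following interpretation, taken from~\cite{DGH}. A value $x>\alpha$ is
reached when one of the roughly $m^n$ steps in the last generation is large. For $x<\alpha$, a
subtree stays low by having a single surviving line for $tn$ generations, at cost $t\rho$, and by
making one large negative step along that line. After that it advances by the typical amount
$\alpha((1-t)n)^{1/r}$. Every infinite subtree of a child of the root has to pay this price, and
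the least possible number of such subtrees is $\kappa$.

\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary results}

Put $\ell_n=n\log n$, so that $\ell_n=o(n^{1/r})$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\min_{0\le j\le n}\P(S_j\ge-\ell_n)\ge1-\frac{\E|X|}{\log n}\longrightarrow1.
\end{equation}
The first lemma is a version of the principle of one big jump, see~\cite{N69,GRR14}. On the
scale $n^{1/r}$ it follows from the familiar inequality $(a+b)^r\le a^r+b^r$ for $a,b\ge0$.

\begin{lemma}\label{lem:RW}
As $n\to\infty$, uniformly in $1\le k\le n$ and in $z$ from any bounded subset of $\R$,
\[
\P(\pm S_k\ge zn^{1/r})=\exp\bigl(-\lambda_\pm z_+^r\,n+o(n)\bigr).
\]
The same holds with $>$ in place of $\ge$.
\end{lemma}

\begin{proof}
By symmetry we may take the sign $+$. Independence, \eqref{eq:markov} and Assumption~\ref{as:RW}
give, with the required uniformity,
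\[
\P(S_k>zn^{1/r})\ge\P(S_{k-1}\ge-\ell_n)\,\P(X\ge zn^{1/r}+2\ell_n)
=\exp\bigl(-\lambda_+z_+^r\,n+o(n)\bigr).
\]
On the other hand, subadditivity yields $(S_k-\ell_n)_+^r\le\sum_{i=1}^n(X_i-\log n)_+^r$. So for
$0<\lambda<\lambda_+$, by Markov's inequality,
\[
\P(S_k\ge zn^{1/r})\le\exp\bigl(-\lambda(zn^{1/r}-\ell_n)_+^r\bigr)\,
\E\bigl[e^{\lambda(X-\log n)_+^r}\bigr]^n.
\]
The expectation tends to $1$ by dominated convergence, so the right-hand side equals
$\exp(-\lambda z_+^rn+o(n))$, uniformly in bounded $z$. Let $\lambda\uparrow\lambda_+$.
\end{proof}

The second lemma is the only place where the branching property is used.

\begin{lemma}\label{lem:rec}
For every $n\ge1$,
\begin{equation}\label{eq:rec}
f'(q_{n-1})\,w_n\le v_n\le g(w_n).
\end{equation}
If $q=0$, then $v_n=f(w_n)$.
\end{lemma}

\begin{proof}
Let $u_n(y)=\P(M_n\le y)$ and $e_n(y)=\P(M_n\le y,\text{ the tree is finite})$. Then
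$u_n=e_n+(1-q)v_n$ and $q_n\le e_n\le q$. Decomposing over the children of the root gives
$u_n=f(Tu_{n-1})$ and $e_n=f(Te_{n-1})$. Subtracting,
\[
(1-q)v_n=f\bigl(s+(1-q)w_n\bigr)-f(s),\qquad\text{where }s=Te_{n-1}\in[q_{n-1},q].
\]
Since $f$ is convex, this increment is at least $f'(q_{n-1})(1-q)w_n$, and at most its value for
$s=q$, which is $(1-q)g(w_n)$. If $q=0$, then $s=0$.
\end{proof}

We next use \eqref{eq:rec} near the fixed point $1$ of $g$, where the slope is $m$. Jensen's
inequality plays the part of the comparison lemma \cite[Lemma~5.1]{GH18}.

\begin{lemma}\label{lem:front}
If $x>\alpha$, then $1-w_n(xn^{1/r})\ge\exp(-I(x)n+o(n))$. If $0<x<\alpha$, then
$w_n(xn^{1/r})\to0$.
\end{lemma}

\begin{proof}
The function $h(s)=1-g(1-s)$ is increasing and concave on $[0,1]$. Let $h_j$ be its $j$-th
iterate. By \eqref{eq:rec} we have $1-w_{n+1}\ge T(h(1-w_n))$, and by Jensen's inequality
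$h(T^j\varphi)\ge T^j(h(\varphi))$ whenever $0\le\varphi\le1$. Induction gives
$1-w_n\ge T^{n-1}(h_{n-1}(1-w_1))$. Restricting this expectation to $\{S_{n-1}\ge-\ell_n\}$ and
using \eqref{eq:markov}, we get for $x>0$
\begin{equation}\label{eq:jensen}
1-w_n(xn^{1/r})\ge(1-o(1))\,h_{n-1}(s_n),
\end{equation}
where $s_n=\P(X>xn^{1/r}+\ell_n)=\exp(-\lambda_+x^rn+o(n))$.

Let $1<\mu<m$. Since $h(0)=0$ and $h'(0+)=m$, there is $\delta\in(0,1)$ such that
$h(s)\ge\mu s$ on $[0,\delta]$. By monotonicity $h(s)\ge\min\{\mu s,\delta\}$ on $[0,1]$, and
therefore
\[
h_j(s)\ge\min\{\mu^js,\delta\}\qquad\text{for all }j\ge0.
\]
For $x>\alpha$, insert this in \eqref{eq:jensen} and let $\mu\uparrow m$. For $0<x<\alpha$,
choose $\mu$ with $\log\mu>\lambda_+x^r$. Then for each fixed $j$ and all large $n$ we have
$h_{n-1-j}(s_n)\ge\delta$, and so $h_{n-1}(s_n)\ge h_j(\delta)$. Finally $h_j(\delta)\to1$ as
$j\to\infty$, because $h$ is continuous and $h(s)>s$ on $(0,1)$ by \eqref{eq:g}.
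\end{proof}

\subsection{Main steps}

\begin{proof}[Proof of Theorem~\ref{thm}]
We show that
\begin{equation}\label{eq:tails}
-I(x)=\begin{cases}
\limn\frac1n\log\P^*(M_n>xn^{1/r})&\text{for }x>\alpha,\\[2pt]
\limn\frac1n\log\P^*(M_n\le xn^{1/r})&\text{for }x<\alpha,
\end{cases}
\end{equation}
and then pass from half-lines to general sets.

\medskip
\noindent\textbf{Case (1)}: $x>\alpha$\\
Since $v_n\le g(w_n)\le w_n$, the lower bound is contained in Lemma~\ref{lem:front}. A union bound
over generation $n$ and Lemma~\ref{lem:RW} give
\[
\P^*(M_n>xn^{1/r})\le\frac{m^n}{1-q}\,\P(S_n>xn^{1/r})=\exp\bigl(-I(x)n+o(n)\bigr).
\]

\noindent\textbf{Case (2)}: $x<\alpha$\\
By Lemma~\ref{lem:rec} we have $c\,w_n^\kappa\le v_n\le w_n^\kappa$ for all large $n$, with
$c=\beta/2$ in the Schr\"oder case and $c=p(\kappa)$ in the B\"ottcher case. It is therefore
enough to prove that
\[
\limn\frac1n\log w_n(xn^{1/r})=-J(x).
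\]

\emph{Upper bound.} Let $0<\varepsilon<\min\{\alpha,1-\beta\}$, $a=\alpha-\varepsilon$ and
$\theta=\beta+\varepsilon$. By Lemma~\ref{lem:front}, $w_j(aj^{1/r})\le\varepsilon$ for all but
finitely many $j$. Each $w_j$ is a distribution function, so for a large enough constant $C\ge0$
the numbers $b_j=aj^{1/r}-C$ satisfy $w_j(b_j)\le\varepsilon$ for all $j\ge1$. To the left of
$b_j$, \eqref{eq:rec} and \eqref{eq:g} then give $v_j\le\theta w_j$. Elsewhere $v_j\le1$. Hence
\begin{equation}\label{eq:key}
v_j\le\ind_{[b_j,\infty)}+\theta\,Tv_{j-1}\quad\text{for }j\ge1,\qquad
v_0\le\ind_{[b_0,\infty)}.
\end{equation}
Substituting \eqref{eq:key} repeatedly into $w_n=Tv_{n-1}$, we obtain
\begin{equation}\label{eq:sum}
w_n(y)\le\sum_{k=1}^n\theta^{k-1}\,T^k\ind_{[b_{n-k},\infty)}(y)
=\sum_{k=1}^n\theta^{k-1}\,\P(S_k\le y-b_{n-k}).
\end{equation}
Take $y=xn^{1/r}$ and bound the sum by $n$ times its largest term. Lemma~\ref{lem:RW}, with $t$
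standing for $k/n$, yields
\[
\limsup_{n\to\infty}\frac1n\log w_n(xn^{1/r})
\le-\min_{t\in[0,1]}\Bigl\{t\log\frac1\theta+\lambda_-\bigl(a(1-t)^{1/r}-x\bigr)_+^r\Bigr\}.
\]
As $\varepsilon\to0$, this minimum tends to $J(x)$. Indeed, the second term converges uniformly
in $t$, and so does the first if $\rho<\infty$. If $\rho=\infty$, then $\log(1/\theta)\to\infty$
while the value at $t=0$ stays bounded. The minimizers then tend to $0$, and the minimum tends to
$\lambda_-(\alpha-x)^r$.

\emph{Lower bound.} Now let $a>\alpha$ and $t\in[0,1)$, with $t=0$ in the B\"ottcher case, and
put $k=\lfloor tn\rfloor+1$. Substituting the first inequality of \eqref{eq:rec} $k-1$ times into
$w_n=Tv_{n-1}$ gives $w_n\ge f'(q_{n-k})^{k-1}\,T^kv_{n-k}$. Since $v_{n-k}$ is non-decreasing,
\[
w_n(xn^{1/r})\ge f'(q_{n-k})^{k-1}\cdot\P\bigl(S_k\le xn^{1/r}-a(n-k)^{1/r}\bigr)
\cdot v_{n-k}\bigl(a(n-k)^{1/r}\bigr).
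\]
Here $n-k\to\infty$, so the first factor is $\exp(-t\rho n+o(n))$, and the third tends to $1$ by
Case~(1). Applying Lemma~\ref{lem:RW} to the second,
\[
\liminf_{n\to\infty}\frac1n\log w_n(xn^{1/r})\ge-t\rho-\lambda_-\bigl(a(1-t)^{1/r}-x\bigr)_+^r.
\]
Let $a\downarrow\alpha$ and take the supremum over $t$. By continuity in $t$, the omission of
$t=1$ does not matter. This proves \eqref{eq:tails}.

\medskip
\noindent\textbf{From half-lines to general sets}\\
The function $I$ is continuous, vanishes at $\alpha$ and is strictly increasing on
$[\alpha,\infty)$. Since $J(x)\ge\lambda_-|x|^r$ for $x\le0$, it tends to infinity in both
directions, so it is a good rate function. It is also strictly decreasing on $(-\infty,\alpha]$.
To see this, let $x<x'\le\alpha$ and let $t$ attain $J(x)$. If the second term in \eqref{eq:J} is
positive, it becomes strictly smaller at $x'$. If it is zero, then $t>0$, and at $x'$ it is still
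zero for a slightly smaller $t$.

Let $F$ be closed and $0<c<\inf_FI$; if there is no such $c$, the upper bound is trivial. If
$x<\alpha<x'$ are the two solutions of $I=c$, then $F\subset(-\infty,x]\cup(x',\infty)$. By
\eqref{eq:tails}, $\P^*(n^{-1/r}M_n\in F)\le e^{-cn+o(n)}$, which gives the upper bound.

If $x<x'$ and $\alpha\notin[x,x']$, then $\P^*(x<n^{-1/r}M_n\le x')$ is the difference of two
probabilities from \eqref{eq:tails} with distinct rates. It therefore decays at rate
$\min\{I(x),I(x')\}$. Every neighbourhood of every point contains such an interval, so the lower
bound for open sets follows from the continuity of $I$.
\end{proof}

\begin{proof}[Proof of formula \eqref{eq:explicit}]
With $u=1-t$, the number $J(x)$ is the minimum of
$\phi(u)=\rho(1-u)+\lambda_-(\alpha u^{1/r}-x)^r$ over $(x_+/\alpha)^r\le u\le1$. In the interior
of this interval,
\[
\phi'(u)=-\rho+\lambda_-\alpha^r\Bigl(1-\frac{x}{\alpha u^{1/r}}\Bigr)^{r-1}.
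\]
For $x\ge0$ this is non-increasing, so the minimum is at an endpoint. For $x<0$ it increases from
$\phi'(0+)=-\rho$. If $d\ge\alpha/(\alpha-x)$, then $\phi'(1)\le0$ and the minimum is $\phi(1)$.
Otherwise $\phi'$ vanishes where $\alpha u^{1/r}=|x|d/(1-d)$, and at that point
$\phi(u)=\rho+\lambda_-(1-d)^{1-r}|x|^r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN72}
K.~B. Athreya and P.~E. Ney, \emph{Branching processes}, Springer, 1972.

\bibitem{BZ09}
M.~Bramson and O.~Zeitouni, \emph{Tightness for a family of recursion equations},
Ann. Probab. \textbf{37} (2009), 615--653.

\bibitem{CH20}
X.~Chen and H.~He, \emph{Lower deviation and moderate deviation probabilities for maximum of a
branching random walk}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 2507--2539.

\bibitem{DDS08}
D.~Denisov, A.~B. Dieker and V.~Shneer, \emph{Large deviations for random walks under
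subexponentiality: the big-jump domain}, Ann. Probab. \textbf{36} (2008), 1946--1991.

\bibitem{DS17}
B.~Derrida and Z.~Shi, \emph{Slower deviations of the branching Brownian motion and of branching
random walks}, J. Phys. A \textbf{50} (2017), 344001; arXiv:1705.02277.

\bibitem{DGH}
P.~Dyszewski, N.~Gantert and T.~H\"ofelsauer, \emph{Large deviations for the maximum of a
branching random walk with stretched exponential tails}, Electron. Commun. Probab. \textbf{25}
(2020), no.~72, 1--13. Statements and numbering are quoted from arXiv:2006.09207.

\bibitem{FW07}
K.~Fleischmann and V.~Wachtel, \emph{Lower deviation probabilities for supercritical
Galton-Watson processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{43} (2007), 233--255.

\bibitem{G00}
N.~Gantert, \emph{The maximum of a branching random walk with semiexponential increments},
Ann. Probab. \textbf{28} (2000), 1219--1229.

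\bibitem{GH18}
N.~Gantert and T.~H\"ofelsauer, \emph{Large deviations for the maximum of a branching random
walk}, Electron. Commun. Probab. \textbf{23} (2018), no.~34, 1--12.

\bibitem{GRR14}
N.~Gantert, K.~Ramanan and F.~Rembart, \emph{Large deviations for weighted sums of stretched
exponential random variables}, Electron. Commun. Probab. \textbf{19} (2014); arXiv:1401.4577.

\bibitem{H26}
W.~Hou, \emph{Lower deviations for the maximum of a branching random walk in a random environment
in time: quenched versus annealed}, preprint (2026), arXiv:2611.34031.

\bibitem{N69}
A.~V. Nagaev, \emph{Integral limit theorems taking large deviations into account when Cram\'er's
condition does not hold.~I}, Theory Probab. Appl. \textbf{14} (1969), 51--64.

\end{thebibliography}

\end{document}
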